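# Absence of Low Dimensional Ordering in the Molecular Lattice Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Siringo's frustrated model of molecular orientation has ground states made of independently oriented layers. We prove that such order is absent at every positive temperature and in every dimension $d$: each periodic Gibbs state is a mixture of translation invariant pure states. This excludes both the layered phase and the proposed isotropic phase of ordered chains. At low temperature there are exactly $d$ such pure states, all uniaxial. The inverse transition temperature is shown to be of order $\log d$.

&nbsp;

Directional bonds allow a molecular crystal to reach its lowest energy in many ways, since whole planes of molecules can be turned at no cost. Entropy then decides whether the planes stay independent at finite temperature. A minimal model for this question was introduced by Siringo [1], who showed that it reduces to the Ising model for $d=2$. For $d>2$ he inferred from the ground states and from mean field (MF) theory a phase of independently ordered layers, setting in at $\beta=d/8$. He also asked whether an isotropic phase with long range order along chains comes first. The layered picture was retained in a later renormalization group and Monte Carlo study [2].

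The same system is the fully packed limit of the self-assembled rigid rod model. In simulations for $d=3$, Almarza, Tavares and Telo da Gama [3] found a tendency of the layers to align, which they traced to pairs of interlayer bonds. They suggested that the bulk phase is uniaxial, but left the question open. A similar instability has been argued for hard rods [4]. Rigorous results on entropic selection exist for discrete [5] and continuous [6] spins, and nematic order is known for dimers with a lateral attraction [7], which the present model lacks. These are all low temperature results, and we know of no application of them to this model. In this letter we exclude low dimensional order at all temperatures, and we determine the ordered phases for $\beta$ above a constant multiple of $\log d$.

Each site $r$ of $\mathbb Z^d$, $d\ge2$, carries an orientation $w_r\in\{1,\dots,d\}$. With $n^\alpha_r=\delta_{w_r\alpha}$ and unit vectors $e_\alpha$, the partition function is

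$$Z=\sum_{\{w\}}\exp\Big(4\beta\sum_{r,\alpha}n^\alpha_r\,n^\alpha_{r+e_\alpha}\Big),\qquad 0<\beta<\infty. \tag{1}$$

A link is a *bond* if both of its ends point along it, and a *defect* if exactly one does. We put $v=e^{4\beta}-1$ and measure distances in the maximum norm.

A *state* is an infinite volume Gibbs measure. Every state has a unique decomposition $\mu=\int\nu\,\pi(d\nu)$ into *pure* (extremal) states, which have trivial tail and decaying truncated correlations [8]. A state is *periodic* if it is invariant under a finite index subgroup of the translations. This covers all limits of periodic boundary conditions. It would also cover the average over any statistically homogeneous random stacking of ordered layers. Our results are the following.

**(I)** *For every $d$ and $\beta$, almost all pure components of a periodic state $\mu$ are translation invariant. Hence for local observables $f,g$, with $g_r$ the translate of $g$,*

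$$\lim_{|r|\to\infty}\mu(f\,g_r)=\int\nu(f)\,\nu(g)\,\pi(d\nu), \tag{2}$$

*in whatever way $r$ tends to infinity.*

**(II)** *If $e^{4\beta}\ge(200d)^{29}$, the periodic states are exactly the mixtures of $d$ translation invariant pure states $\nu_1,\dots,\nu_d$. These are exchanged by the permutations of the axes, and*

$$\nu_\alpha(n^\alpha_0)\ge1-(200d)^{7/2}e^{-2\beta}. \tag{3}$$

**(III)** *If $e^{4\beta}\le1+d/11$, there is only one state.*

By eq. (2), any order along a chain or within a layer extends with the same strength across the layers. If the pure components are isotropic, then $\mu(n_0^\alpha n_r^\alpha)\to1/d^2$ along the chains too, so the intermediate phase proposed in [1] does not exist. Statement (II) establishes at low temperature the order suggested in [3]. The onset $\beta_c$ of non-uniqueness obeys

$$\log(1+d/11)\le4\beta_c\le29\log(200d). \tag{4}$$

The value $d/8$, which marks only the loss of local stability of the isotropic MF solution, therefore has the wrong order of growth.

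We begin with a representation by rods, of Edwards–Sokal type [9], whose two-dimensional form underlies ref. [10]. Given a state, mark each bond independently with probability $v/(1+v)$. The marks join the sites into straight *rods*, almost surely finite. A site without marks counts as a rod with one of $d$ orientations.

Let $\psi(S)$ be the probability that every site of a finite set $S$ is a one-site rod of orientation $d$. Given the molecules outside $S$, the allowed orientations in $S$ and marks touching $S$ have weight proportional to $v^{\#\text{marks}}$. Thus for disjoint rods

$$P(R_1,\dots,R_k\text{ are present})=v^{\sum_i(|R_i|-1)}\,\psi(R_1\cup\dots\cup R_k). \tag{5}$$

Summing over the rods that cover a finite set gives all local probabilities. Moreover $\psi$ depends only on the law of the field $n^d$. Hence *a state is determined by the law of $n^d$.*

Statement (III) follows at once. Put $\phi(S)=d^{|S|}\psi(S)$, the probability that no mark touches $S$. Summing eq. (5) over the rod through $x\notin S$ gives

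$$\phi(S\cup\{x\})=\phi(S)-\sum_{R\ni x,\ |R|\ge2,\ R\cap S=\emptyset}v^{|R|-1}d^{-|R|}\,\phi(S\cup R). \tag{6}$$

There are $kd$ rods of length $k$ through $x$. For two states, $\delta=\sup_S2^{-|S|}|\phi(S)-\phi'(S)|$ therefore satisfies $\delta\le\delta\,[\frac12+\sum_{k\ge2}k(2v/d)^{k-1}]$. If $v\le d/11$ the bracket is at most $\frac12+\frac{40}{81}<1$, so $\delta=0$.

The other two proofs use a comparison with the measure $\mu_L$ on a cube $\Lambda$ of even side $L$ with periodic boundary conditions. Boundary conditions change the energy by $O(L^{d-1})$. For any state $\nu$ and any function $F$ of the molecules in $\Lambda$, this and Jensen's inequality give

$$\nu_\Lambda\le e^{CL^{d-1}}\mu_L,\qquad \nu(F)\le\log\mu_L(e^F)+CL^{d-1}. \tag{7}$$

Constants $C$ may depend on $d$, $\beta$ and a fixed observable, but not on $L$ or $\nu$.

We now prove (I). After averaging over finitely many translates we may assume that $\mu$, and hence $\pi$, is translation invariant. We write $\mathbb E$ for the average over $\pi$. By symmetry it suffices to prove invariance along the axis $d$, which we call vertical. Let $W_k$ be the configuration of the layer $r_d=k$, and $A_k$ the pattern of the variables $n^d$ in it.

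The first step is a form of Gaussian domination [11] for composite observables. It shows that *for almost every $\nu$ the law of $(A_k,A_{k+1})$ does not depend on $k$.*

Let $J$ be the $2\times d$ matrix with rows $i=0,1$, where $J_{i\alpha}=1$ if $i=\delta_{\alpha d}$ and $J_{i\alpha}=0$ otherwise. Let $V$ be the diagonal matrix of the square roots of the horizontal Boltzmann weights of one layer of the torus. With a tensor product over the sites of the layer,

$$t=\begin{pmatrix}1&1\\1&1+v\end{pmatrix},\qquad K=t^{1/2}J,\qquad B=\Big(\bigotimes K\Big)V,\qquad Z=\mathrm{Tr}\,(BB^*)^L. \tag{8}$$

The matrix $t$ is positive definite, so $K$ has rank two and a right inverse $K^+$. A subscript $S$ will denote the tensor product over $S$.

Let $g$ be a real function of the restrictions of $A_0$ and $A_1$ to a finite set $S$. Multiplying the Boltzmann weight by $1+ag$ inserts $1+aY$ between two factors $BB^*$. Here $Y=t_S^{-1/2}(t_S\circ g)\,t_S^{-1/2}$, and $\circ$ is the entrywise product. We have $YB=BX$ with $X=V^{-1}K_S^+YK_SV$. All factors of $V$ that do not touch $S$ cancel in $X$. Thus $X$ acts only on $S$ and its neighbours, and its norm is bounded uniformly in $L$. For small $a$,

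$$(1+aY)BB^*(1-aY)=B\,\big[(1+aX)(1-aX^*)\big]\,B^*\,\big[(1-aY^*)^{-1}(1-aY)\big]. \tag{9}$$

In both brackets the term linear in $a$ is antisymmetric, so each has norm at most $1+Ca^2$. For several well separated horizontal translates of $g$ the same identity holds with products of brackets.

Fix a large even $M$. Let $I$ consist of those $r\in(M\mathbb Z)^d$ for which $g_r$ and $g_{r+e_d}$ are supported in $\Lambda$. Apply eq. (9) in each layer concerned, and then Hölder's inequality for traces. The $2L$ factors $B$ and $B^*$ contribute $\|B\|_{2L}^{2L}=Z$, and the brackets contribute their operator norms. For any choice of $a_r=\pm a$ we obtain

$$\mu_L\Big(\prod_{r\in I}(1+a_rg_r)(1-a_rg_{r+e_d})\Big)\le e^{Ca^2|I|}. \tag{10}$$

Insert the logarithm of this product in eq. (7), choosing the signs according to $\nu$. The result is

$$a\sum_{r\in I}|\nu(g_r)-\nu(g_{r+e_d})|\le Ca^2|I|+CL^{d-1}. \tag{11}$$

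Average over $\pi$, let $L\to\infty$, and then let $a\to0$. This gives $\mathbb E|\nu(g)-\nu(g_{e_d})|=0$. Countably many $g$ suffice, so the first step is complete.

The second step shows that *for almost every $\nu$ the sequence $(A_k)$ is a Markov chain.* This is not automatic, because the layers are infinite. We use an entropy argument in the spirit of ref. [12], followed by a determination of the state from neighbouring layers. A determination of this kind is used for sphere spins in ref. [13].

Fix $m\ge0$ and build from $\nu$ a measure $\nu^m$ as follows. For even $k$, sample $(A_{k-m},\dots,A_k)$ from $\nu$, and then two conditionally independent copies of $A_{k+1}$. Keep $A_k$, discard the lower layers, and place the two copies at heights $k-1$ and $k+1$. This defines the law of a triple of layers.

By the first step all single layers have the same law. The triples can therefore be glued so that, given any odd layer, the parts above and below it are independent. Finally, given all the patterns, draw the $W_k$ independently with laws $\nu(W_k|A_k)$. The construction commutes with even translations. Each link is a bond with the same probability in $\nu^m$ as in $\nu$, where for vertical links we again use the first step.

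To compare entropies, let $U,U'$ be finite families of layers and let $S$ run through growing horizontal cubes. Define

$$s(U|U')=\lim_S|S|^{-1}\,\mathbb E\,H_\nu(U_S|U'_S)=\lim_S|S|^{-1}\,\mathbb E\,H_\nu(U_S|U'), \tag{12}$$

where $H$ is the Shannon entropy. The limits exist and agree by the chain rule and martingale convergence. Both equal the mean entropy of $U$ at one horizontal position, given its lexicographic past and all of $U'$. Put $s'=s(A_1|A_{-m},\dots,A_0)$. We claim that

$$\mathbb E\,H(\nu_\Lambda)-o(L^d)\le L^d\,\big[s'+s(W_0|A_0)\big]\le\mathbb E\,H(\nu^m_\Lambda)+o(L^d). \tag{13}$$

The first inequality is the chain rule with some conditions dropped. For the second, condition each pattern of $\nu^m$ on all the entire patterns below it. An even layer contributes at the rate $s(A_0|A_1)=s(A_1|A_0)\ge s'$. An odd layer contributes at least $s'$, as is seen by conditioning also on the discarded layers. The final draw contributes at least $s(W_0|A_0)$.

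By eq. (7) the relative entropy of $\nu_\Lambda$ with respect to $\mu_L$ is $O(L^{d-1})$. Equation (13) and the equality of the energies then show that the mean relative entropy of $\nu^m_\Lambda$ is $o(L^d)$.

It follows, as in the variational principle, that $\nu^m$ is almost surely a state. Indeed, fix a cube centred at $r$. Let $\eta$ be the mean relative entropy of the $\nu^m$-law of $w_r$, given the rest of the cube, with respect to the Gibbs conditional law. Place in $\Lambda$ a number of order $L^d$ of disjoint even translates of the cube, and use the chain rule with their centres last. By convexity each centre contributes at least $\eta$, so $\eta=0$. The cube is arbitrary, so the single-site Gibbs equations hold. For positive weights they imply all the others [8].

Next, *in any state the law of $(W_0,A_1)$ determines that of $(A_{-1},A_1)$.* Take a finite set $S$ in layer $0$. Let $\sigma$ be the configuration on $S$, $\zeta$ that on its horizontal boundary, and $a^\pm$ the patterns just above and below $S$. The Gibbs equations give

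$$P(\sigma,\zeta,a^-,a^+)=c(\zeta,a^-,a^+)\,G(\sigma,\zeta)\,t_S\big(a^-,A(\sigma)\big)\,t_S\big(A(\sigma),a^+\big), \tag{14}$$

where $G>0$ is the horizontal Boltzmann weight and only $c$ depends on the state. The law of $(W_0,A_1)$ fixes $\sum_{a^-}c(\zeta,a^-,a^+)\,t_S(a^-,A)$ for every pattern $A$. Since $t_S$ is invertible, it fixes $c$, as claimed.

By construction the law of $(W_0,A_1)$ in $\nu^m$ does not depend on $m$. Hence, for local $g$, neither does

$$\nu^m\big(g(A_{-1})\,g(A_1)\big)=\nu\Big(\nu\big(g(A_1)\,|\,A_{-m},\dots,A_0\big)^2\Big). \tag{15}$$

Nested conditional expectations with equal $L^2$ norms coincide. This is the Markov property at layer $0$, and by invariance of $\pi$ it holds at every layer.

A Markov chain whose two-layer laws do not depend on $k$ is stationary. Thus $\nu$ and its vertical translate give the same law to $n^d$, and by eq. (5) they are equal. This proves (I). Equation (2) follows from the decay of correlations in pure states and dominated convergence.

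We turn to (II). The aim is to show that at most sites the orientation is fixed by the configuration at infinity. Set

$$b=200d,\qquad p=\sqrt b\,e^{-2\beta}=\theta\,b^{-14},\qquad\theta\le1.$$

We first show that every translation invariant state satisfies, for every finite set $F$ of links,

$$\nu(\text{all links of }F\text{ are defects})\le p^{|F|}. \tag{16}$$

Consider the marked torus, with $N=L^d$ sites, and cut it into halves by planes bisecting links. Given the marks on the cut links, the halves are independent and their laws are mirror images. The measure is therefore reflection positive, and the chessboard estimate [14] applies. It bounds the joint probability of reflection symmetric events at distinct sites by the product of the numbers $P(\text{the event occurs at every site})^{1/N}$.

We have $Z\ge e^{4\beta N}$ and $v\ge d$. The configurations with at most one mark at each site have total weight at most

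$$\sum_{k\le N/2}\binom Nk(dv)^k\,d^{N-2k}\le(4dv)^{N/2}.$$

Thus a site with at most one mark costs at most $p_1=2\sqrt d\,e^{-2\beta}$. Likewise a site with no mark costs at most $de^{-4\beta}\le p_1^2$.

Assign each defect to the end which points along it. A site receiving one defect has at most one mark, a site receiving two has none, and no site receives more. There are at most $2^{|F|}$ assignments and $2p_1\le p$, so eq. (16) holds for $\mu_L$.

We pass to $\nu$ by an argument related to that of ref. [15]. Let $\chi_1,\dots,\chi_n$ be the indicators of the event for disjoint translates of $F$ in $\Lambda$, with $n$ of order $L^d$. For $a>0$, expanding the product gives $\mu_L\big(\prod_i(1+a\chi_i)\big)\le(1+ap^{|F|})^n$. As $L\to\infty$, eq. (7) yields $\nu(\chi_1)\log(1+a)\le\log(1+ap^{|F|})$. The limit $a\to0$ gives eq. (16).

Next we sort the defects by scale, following the multiscale approach [16] to Toom's stability theorem [17]. At the lowest scale we count along lattice lines, which keeps all conditions polynomial in $d$. Define

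$$\ell_0=b^5,\qquad\ell_{k+1}=2^kb^3\ell_k,\qquad D_0=8b^3,\qquad D_{k+1}=100\,b\,\ell_k. \tag{17}$$

The *stick* of a link consists of the $4b^2$ sites of its line that are nearest to it. In a given configuration, a site $x$ is called:

- *free*, if there is no defect among the first $b^2$ links from $x$ in each of the $2d$ directions;
- *$0$-bad*, if there are $b$ links, at least half of them defects, whose sticks have a nearest-neighbour connected union lying within distance $4\ell_0$ of $x$;
- *$(k+1)$-bad*, if within distance $3\ell_{k+1}$ of $x$ there are two $k$-bad sites more than $8\ell_k$ apart;
- *clean*, if it is free and, for every $k\ge0$, no $k$-bad site lies within distance $D_{k+1}$ of it.

By induction, $x$ is $k$-bad exactly when some set $F$ in a fixed finite family consists of defects. These sets lie within distance $4\ell_k$ of $x$, and those of level $k+1$ are disjoint unions of two of level $k$. Let $q_k$ be the sum of $p^{|F|}$ over the family. By eq. (16) it bounds the probability of being $k$-bad.

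A stick meets or neighbours at most $\Delta=16d(2d+1)b^4$ sticks. Hence at most $(e\Delta)^b$ connected families of $b$ sticks cover a given site, and each has at most $2^b$ subfamilies. Since $2e\Delta\le b^6$ and $7\ell_{k+1}\le b^{(k+3)^2}$,

$$q_0\le(9\ell_0)^d\,(b^6\sqrt p)^b\le\theta\,b^{-194d},\qquad q_{k+1}\le b^{2d(k+3)^2}q_k^2. \tag{18}$$

As $\sum_{k\ge0}2^{-k}(k+3)^2=36$, we get $q_k\le\theta\,b^{-158d\,2^k}$. At most $b^{9d\,2^k}$ sites lie within distance $2D_{k+1}$ of $x$. Therefore

$$\sum_{k\ge0}\nu(\text{a }k\text{-bad site lies within }2D_{k+1}\text{ of }x)\le p,\qquad \nu(x\text{ is not clean})\le(2db^2+1)\,p\le b^3p. \tag{19}$$

The next part of the argument is deterministic, and concerns two configurations $w,w'$. From now on "defect" and "bad" mean in at least one of them, while "free" and "clean" mean in both.

An *$\alpha$-segment* is a maximal run of consecutive sites along $e_\alpha$ on which $n^\alpha\ne n'^\alpha$. A segment can end only at a defect on its own line. Each site with $w_r\ne w'_r$ lies on exactly two segments, of directions $w_r$ and $w_r'$. Joining sites that share a segment divides all such sites into *clusters*.

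We need two elementary facts.

**(a)** If $x$ is not $(k+1)$-bad, there are two *centres* $z_1,z_2$, one for each configuration, such that every $k$-bad site within $3\ell_{k+1}$ of $x$ is within $8\ell_k$ of a centre. This is immediate from the definition.

**(b)** Let $a\ge2$ be an integer, and let $x$ lie in a cluster of diameter at least $10a$. Given any two sites, the cluster contains a site within $5a$ of $x$ and farther than $a$ from both. Indeed, the distance from $x$ takes all the values $0,\dots,5a$ on the cluster, and each given site excludes at most $2a+1$ of them.

Put $\tau(u)=\sum_\alpha u_\alpha$ and $\epsilon_k=(10/b)(1-2^{-k-1})$. The key property is that one can advance inside a cluster while keeping any chosen coordinate almost fixed.

**(P$_k$)** *Let $x$ lie in a cluster $\Gamma$ of diameter at least $D_k$, and suppose that $x$ is not $k$-bad. Then for every axis $\gamma$ there is a site $x+u\in\Gamma$ with*

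$$\tau(u)\ge(1-\epsilon_k)\ell_k,\qquad|u|\le(1+\epsilon_k)\ell_k,\qquad|u_\gamma|\le\epsilon_k\ell_k. \tag{20}$$

*If $k=0$ and $x$ is free, the condition on the diameter is not needed.*

We call $u$ a *$k$-step avoiding $\gamma$*.

For $k=0$, all sticks considered below lie within $4\ell_0$ of $x$. No $b$ of them that belong to defects can therefore have a connected union.

First, $\Gamma$ contains a free site within distance $4b^3$ of $x$. Otherwise a path in $\Gamma$ from $x$ to that distance would be covered by sticks of defects. More than $b$ sticks would be needed, and they would contain a connected family of $b$.

From a free site $y\in\Gamma$, choose a segment of direction $\alpha\ne\gamma$. It contains $y+je_\alpha$ for $0\le j\le b^2$. One of the last $b$ of these sites, say $y'$, lies on no defect stick transverse to $\alpha$, since otherwise we would have $b$ distinct sticks with a connected union.

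Let $\alpha'$ be the direction of the second segment through $y'$. Its line has no defect for $2b^2$ links on either side of $y'$. By the same reasoning, one of the sites $y'+je_{\alpha'}$, $0\le j<b$, lies on no defect stick transverse to $\alpha'$. That site is free and belongs to $\Gamma$.

We have moved from one free site to another by $b^2e_\alpha$, up to an error of $\ell^1$ norm less than $2b$. Make $b^3$ such moves. Including the initial one, the total error is at most $2b^4+4db^3\le\epsilon_0\ell_0$. This proves (P$_0$).

Now assume (P$_k$), let $x$ satisfy the hypotheses of (P$_{k+1}$), and measure lengths in units of $\ell_k$. Take the centres given by (a). If they are more than $2b$ apart, regard each as an obstacle of radius $\rho=8$. Otherwise regard $z_1$ as a single obstacle of radius $\rho=5b/2$. In both cases the obstacles contain all $k$-bad sites within $3\ell_{k+1}$ of $x$.

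By (b), a move of length at most $50b$ takes us to a site of $\Gamma$ farther than $10b\ge4\rho$ from both centres. From there we make $2^kb^3$ consecutive $k$-steps, which keep us within $3\ell_{k+1}$ of $x$. They avoid $\gamma$, except during the following detours.

When we first come within $4\rho$ of the centre of an obstacle, some coordinate $\gamma'$ still differs from that of the centre by more than $3\rho$. We let the next $20d\rho$ steps, or as many as remain, avoid $\gamma'$. Since $\epsilon_k<1/(20d)$, that coordinate changes by at most $\rho$, and we miss the obstacle. In a complete detour $\tau$ grows by more than $8d\rho$, which is its whole range on the cube of radius $4\rho$. As $\tau$ increases at every step, we never return to that cube.

With two obstacles, a detour stays within $32+8b/5$ of its own centre, and hence farther than $4\rho$ from the other. Thus no step starts from a $k$-bad site, and all the steps exist by (P$_k$).

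The detours contain at most $b^2/4$ steps, each of length at most $2$. Together with the initial move they worsen each bound in eq. (20), summed over the steps, by at most $b^2\ell_k$. This is less than $(\epsilon_{k+1}-\epsilon_k)\ell_{k+1}=\frac52b^2\ell_k$, and (P$_{k+1}$) follows.

We draw two consequences.

**(c)** *A cluster containing a clean site $x$ is infinite.* By (P$_0$) its diameter is at least $\ell_0/(2d)\ge D_0$. If the diameter is at least $D_k$, we can repeat $k$-steps as long as we remain within $D_{k+1}$ of $x$. Since $\tau$ grows at each step, we eventually leave that region. The diameter is then at least $D_{k+1}$, and induction proves the claim.

**(d)** *Suppose that an infinite cluster contains a site $x$ which, for all $k\ge k_0$, has no $k$-bad site within $2D_{k+1}$. Then the cluster contains a clean site.* Put $x_k=x$ for $k\ge k_0$ and descend in $k$. Given $x_{k+1}$, use (a), and (b) with $a=3D_{k+1}$. They give a site $x_k$ of the cluster, within $15D_{k+1}$ of $x_{k+1}$, which has no $k$-bad site within $2D_{k+1}$. Finally take a free site $y$ of the cluster within $D_0/2$ of $x_0$, as in the proof of (P$_0$). For every $k$ we have $|y-x_k|\le15(D_0+\dots+D_k)\le D_{k+1}$, so $y$ is clean.

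We can now complete the proof of (II). Let $T_\alpha$ be the event that $w$ differs at only finitely many sites from a configuration in which the origin is clean and has orientation $\alpha$. These are tail events, and by (c) they are disjoint. In a translation invariant pure state the origin is clean with positive probability, so exactly one $T_\alpha$ has probability one. Almost surely, all clean sites then point along this axis $\alpha$. Equation (19) gives the bound (3).

It remains to show that two such states $\nu,\nu'$ with the same axis coincide. Sample $w,w'$ independently from them. By eq. (19) and the Borel–Cantelli lemma, (d) applies almost surely to any infinite cluster. But at a clean site both configurations point along $\alpha$, so no cluster contains one. Hence all clusters are finite.

We conclude by a disagreement argument [18]. Let $f$ be local. On the event that all clusters meeting its support lie in a given cube, exchange $w$ and $w'$ on those clusters. This leaves the segments unchanged and is an involution.

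The exchange also preserves the total number of bonds in the two configurations. If only one end of an $\alpha$-link is exchanged, its ends do not share a segment, so $n^\alpha=n'^\alpha$ at one of them. By the Gibbs equations, $f(w)$ and $f(w')$ therefore have the same expectation on the event. Its probability tends to one as the cube grows, so $\nu=\nu'$.

By (I), applied to a limit point of $\mu_L$, a translation invariant pure state exists. Permuting the axes gives one for each $\alpha$, and we have shown that there are no others. By (I) again every periodic state is a mixture of these, which proves (II). In particular $\mu_L$ converges to $(\nu_1+\dots+\nu_d)/d$.

Some questions remain open. The constants in eq. (4) are far from optimal, and for $d=3$ the range covered by (II) lies well below the transition temperature seen in simulations [2,3]. Between the two bounds, (I) excludes layered and chain order. It does not give the number or the order of the transitions, nor does it exclude a homogeneous biaxial phase. Non-periodic states, such as those with a single interface, are not classified here.

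To summarize, the decomposition of the molecular model into independent layers is a property of its ground states only. At every positive temperature, the long range order of a periodic state is the same in all directions of space. Once $\beta$ exceeds a constant multiple of $\log d$ there are exactly $d$ periodic pure phases, each uniaxial, and this dependence on $d$ is optimal up to the constant.
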